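\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand\QQ{\mathbb{Q}}
\newcommand\HH{\mathbb{H}}
\newcommand\mm{\mathbf{m}}
\newcommand\PT{\mathcal{T}}
\newcommand\SYT{\operatorname{SYT}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\inv{\operatorname{inv}}
\newcommand\wt{\operatorname{wt}}
\newcommand\sgn{\operatorname{sgn}}

\title[The refined Hikita theorem via partial fractions]
{A short proof of the refinement of Hikita's $e$-positivity theorem via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of the theorem of Huh, Hwang,
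  Kim, Kim, and Oh that relates Abreu and Nigro's \( g \)-functions to
  Hikita's tableaux and to \( P \)-tableaux with corner entry \( 1 \).
  A partial fraction expansion turns a sum over colorings, depending on
  an auxiliary parameter \( t \), into a sum over permutations. The
  theorem follows from the limits \( t\to q \) and \( t\to\infty \) and
  Gasharov's involution. No form of the modular law is used, and
  Hikita's formula is obtained as a consequence.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Stanley~\cite{Stanley1995} attached to every graph a symmetric function
that enumerates its proper colorings, and Shareshian and
Wachs~\cite{SW} found a \( q \)-analog of it. For the graph of a
Hessenberg function \( \mm \) of length \( n \), their \emph{chromatic
quasisymmetric function} is
\[
  X_\mm(x;q)=\sum_{\kappa\text{ proper}} q^{\inv_\mm(\kappa)}x_\kappa,
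  \qquad x_\kappa=x_{\kappa(1)}\cdots x_{\kappa(n)}.
\]
The notation of this introduction is explained in
Section~\ref{sec:preliminaries}.

By a reduction of Guay-Paquet~\cite{GP}, the Stanley--Stembridge
conjecture~\cite{Stanley1995,SS} amounts to the \( e \)-positivity of
\( X_\mm(x;1) \). Hikita~\cite{Hikita} proved it by means of a
probability distribution \( p_\mm \) on standard Young tableaux. Further
proofs are due to Griffin, Mellit, Romero, Weigl, and Wen~\cite{GMRWW},
who use the \( \mathbb{A}_{q,t} \) algebra, and to
Vailaya~\cite{Vailaya}, who constructs a change of basis between
colorings and tableaux at \( q=1 \). A proof of \( e \)-positivity over
\( \mathbb{N}[q] \) has been announced in~\cite{OpenAI}.

Hikita's formula is the first of the three expansions below. The second
comes from the work of Abreu and Nigro on the cohomology of Hessenberg
varieties. The third is due to Gasharov for \( q=1 \) and to Shareshian
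and Wachs in general.

\begin{thm}[\cite{Hikita,AN2023,Gasharov,SW}]\label{thm:X}
  For every Hessenberg function \( \mm \) of length \( n \),
  \begin{align*}
    X_\mm(x;q)
    &=\sum_{\lambda\vdash n}\prod_i[\lambda_i]_q!
      \sum_{T\in\SYT(\lambda)}p_\mm(T;q)\,e_\lambda(x)\\
    &=\sum_{k=1}^n[k]_q\,e_k(x)\,g_{\mm,n-k}(x;q)\\
    &=\sum_{\lambda\vdash n}\sum_{T\in\PT_\mm(\lambda)}
      q^{\inv_\mm(T)}s_\lambda(x).
  \end{align*}
\end{thm}

Huh, Hwang, Kim, Kim, and Oh~\cite{HHKKO} discovered a finer relation
among these expansions. Let \( \SYT_k(\lambda) \) consist of the standard
Young tableaux of shape \( \lambda\vdash n \) with \( n \) in column
\( k \), and let \( \PT'_\mm(\lambda) \) consist of the \( P \)-tableaux
of shape \( \lambda \) with \( T(1,1)=1 \). Put
\begin{align*}
  E_{\mm,k}(x;q)&:=\frac{1}{[k]_q}\sum_{\lambda\vdash n}\prod_i[\lambda_i]_q!
      \sum_{T\in\SYT_k(\lambda)}p_\mm(T;q)\,e_\lambda(x),\\
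  G_{\mm,k}(x;q)&:=e_k(x)\,g_{\mm,n-k}(x;q),\\
  S_\mm(x;q)&:=\sum_{\lambda\vdash n}\sum_{T\in\PT'_\mm(\lambda)}
      q^{\inv_\mm(T)}s_\lambda(x),
\end{align*}
and let \( E_\mm=\sum_{k=1}^nE_{\mm,k} \) and
\( G_\mm=\sum_{k=1}^nG_{\mm,k} \).

\begin{thm}[{\cite[Theorem~1.8]{HHKKO}}]\label{thm:main}
  For every Hessenberg function \( \mm \) of length \( n \),
  \[
    E_\mm(x;q)=G_\mm(x;q)=S_\mm(x;q),
  \]
  and \( E_{\mm,k}(x;q)=G_{\mm,k}(x;q) \) for \( 1\le k\le n \).
\end{thm}

Since \( p_\mm(T;1)\ge0 \), it follows that \( g_{\mm,k}(x;1) \) is
\( e \)-positive. A related connection, between Hikita's tableaux and
signed sums over forests, was found by Tom and Vailaya~\cite{TV}.

To our knowledge, the only earlier proof of the whole of
Theorem~\ref{thm:main} is the one in~\cite{HHKKO}. It restricts the
modular law of~\cite{GP,AN2021} and gives an algorithm that reduces any
function obeying the restricted law to disjoint unions of paths. Each of
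\( E \), \( G \), and \( S \) is then treated three times: for the
restricted law, for disjoint unions, and for paths. The restricted law
for \( E \) rests in turn on two lemmas from Hikita's proof.

\subsection{Main Results}

We derive Theorem~\ref{thm:main} from a single identity. Let
\[
  \zeta(a,b):=\frac{q(a-b)}{a-qb},\qquad
  \theta(a,b):=\zeta(a,b)-1=\frac{(q-1)a}{a-qb}.
\]
Fix \( N\ge1 \) and indeterminates \( t,w_1,\dots,w_N \). For
\( c\in[N] \), define
\begin{equation}\label{eq:Y}
  Y_\mm(c):=\sum_{\substack{\kappa:[n]\to[N]\\ \kappa(1)=c}}\
  \prod_{i=1}^n\Bigl(w_{\kappa(i)}
  \prod_{i<j\le\mm(i)}\zeta(t^{\kappa(i)},t^{\kappa(j)})\Bigr).
\end{equation}
Only proper colorings contribute, because \( \zeta(a,a)=0 \). Define also
\begin{equation}\label{eq:R}
  R_1(c):=w_c,\qquad
  R_{\ell+1}(c):=\sum_{d=1}^N w_c\,\theta(t^c,t^d)\,R_\ell(d),\qquad
  R_\ell:=\sum_{c=1}^NR_\ell(c).
\end{equation}

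\begin{thm}\label{thm:cycle}
  For every Hessenberg function \( \mm \) of length \( n \) and every
  \( c\in[N] \),
  \[
    Y_\mm(c)=\sum_{\sigma=\tau_1\cdots\tau_j\in\mathfrak{S}_{n,\mm}}
    q^{\wt_\mm(\sigma)}\,R_{|\tau_1|}(c)\,R_{|\tau_2|}\cdots R_{|\tau_j|}.
  \]
\end{thm}

The proof is a partial fraction expansion in one variable. With suitable
weights \( w_c \), the left-hand side becomes Hikita's sum as
\( t\to q \) and a sum over ordinary proper colorings as
\( t\to\infty \). In both limits the recurrence \eqref{eq:R}, which does
not involve \( \mm \), is solved in a few lines. The first limit is
exactly \( E_{\mm,k}=G_{\mm,k} \). The second gives \( G_\mm=S_\mm \)
after antisymmetrization. From the theory of symmetric functions we need
only the relation between the \( e_k \) and the \( h_k \) and the
bialternant formula. In particular, Theorem~\ref{thm:X} is not assumed,
and we recover it in Remark~\ref{rem:X}.

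Several ingredients have earlier sources. The description of Hikita's
weights as products over edges (Lemma~\ref{lem:psi}) is, up to
normalization, that of \cite[Corollary~3.8]{GMRWW} and the remark after
it. Taking successive residues along geometric progressions is a familiar
device for shuffle algebras~\cite{FHHSY} and nested contour
integrals~\cite{BC}. Theorem~\ref{thm:cycle} is a rooted deformation of
the cycle expansion of Abreu and Nigro \cite[Theorem~1.2]{ANforest}. At
\( q=1 \), Lemma~\ref{lem:F} is a form of the power sum expansion of
rooted chromatic symmetric functions~\cite{LW,Pawlowski}. Finally, the
involution in Lemma~\ref{lem:involution} is a variant of that of
\cite{Gasharov,SW}, which was adapted to \( \PT'_\mm(\lambda) \) in
\cite[Section~4.3]{HHKKO}. This is the one step that our proof shares
with~\cite{HHKKO}. All the lemmas are proved here in full.

\subsection{Organization}

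Section~\ref{sec:preliminaries} collects the definitions.
Theorem~\ref{thm:cycle} is proved in Section~\ref{sec:cycle}.
Sections~\ref{sec:EG} and~\ref{sec:GS} compute the two limits, and their
Propositions~\ref{prop:EG} and~\ref{prop:GS} together form
Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:preliminaries}

Our conventions agree with those of~\cite{HHKKO}. Throughout, \( q \) is
an indeterminate, \( [n]=\{1,\dots,n\} \), \( [k]_q=(q^k-1)/(q-1) \), and
\( [k]_q!=[1]_q\cdots[k]_q \). Tableaux are drawn in English notation.

\subsection{Symmetric functions}

An identity between symmetric functions of degree \( n \) may be checked
in \( N\ge n \) variables \( x_1,\dots,x_N \). We fix such an \( N \) and
usually omit the arguments \( x \) and \( q \). We write \( e_k \),
\( h_k \), and \( s_\lambda \) for the elementary, complete homogeneous,
and Schur functions, with \( h_k=0 \) for \( k<0 \). By
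\cite[Section~I.2]{Macdonald},
\begin{equation}\label{eq:eh}
  \sum_{k\ge1}(-1)^{\ell-k}e_kh_{\ell-k}=(-1)^{\ell-1}h_\ell
  \qquad(\ell\ge1).
\end{equation}

Let \( \delta=(N-1,\dots,1,0) \). For a polynomial \( f \) in
\( x_1,\dots,x_N \), put
\[
  \pi(f):=\frac{\sum_{\sigma\in\mathfrak{S}_N}\sgn(\sigma)\,\sigma(x^\delta f)}
  {\prod_{i<j}(x_i-x_j)}.
\]
The linear map \( \pi \) commutes with multiplication by symmetric
polynomials. The bialternant formula \cite[Section~I.3]{Macdonald} says
that \( \pi(x^\lambda)=s_\lambda \) for a partition \( \lambda \); in
particular, \( \pi(x_1^\ell)=h_\ell \). If \( \beta \) is obtained from
\( \alpha \) by replacing \( (\alpha_c,\alpha_{c+1}) \) with
\( (\alpha_{c+1}-1,\alpha_c+1) \), then \( \alpha+\delta \) and
\( \beta+\delta \) differ by a transposition, so
\begin{equation}\label{eq:straighten}
  \pi(x^\beta)=-\pi(x^\alpha).
\end{equation}

\subsection{Hessenberg functions, colorings, and \texorpdfstring{\( P \)}{P}-tableaux}

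Let \( \HH_n \) be the set of \emph{Hessenberg functions} of length
\( n \), that is, weakly increasing maps \( \mm:[n]\to[n] \) with
\( \mm(i)\ge i \). The graph of \( \mm \) has vertex set \( [n] \) and an
edge \( i\to j \) whenever \( i<j\le\mm(i) \). Since \( \mm \) is weakly
increasing,
\begin{equation}\label{eq:clique}
  \text{if \( i\to j \), then the vertices \( i,i+1,\dots,j \) are pairwise adjacent.}
\end{equation}
Thus the out-neighbors of a vertex are pairwise adjacent, and so are its
in-neighbors. Deleting a set \( B \) of vertices and renumbering the rest
in order gives the graph of a Hessenberg function, possibly empty, which
we call \( \mm\setminus B \).

A coloring \( \kappa:[n]\to[N] \) is \emph{proper} if adjacent vertices
have different colors, and \( \inv_\mm(\kappa) \) counts the edges
\( i\to j \) with \( \kappa(i)>\kappa(j) \).

Write \( i<_\mm j \) if \( \mm(i)<j \). The set \( \PT_\mm(\lambda) \) of
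\emph{\( P \)-tableaux} consists of the bijective fillings
\( T:\lambda\to[n] \) with \( T(i,j)<_\mm T(i,j+1) \) along rows and
\( T(i,j)\not>_\mm T(i+1,j) \) down columns. The statistic
\( \inv_\mm(T) \) counts the edges \( i\to j \) with \( j \) in a higher
row than \( i \).

\subsection{Abreu and Nigro's \texorpdfstring{\( g \)}{g}-functions}

Let \( \mathfrak{S}_{n,\mm} \) be the set of
\( \sigma\in\mathfrak{S}_n \) with \( \sigma(i)\le\mm(i) \) for all
\( i \). In the cycle decomposition \( \sigma=\tau_1\cdots\tau_j \), we
start each cycle at its minimum and list the cycles by increasing minima,
so \( \tau_1 \) starts with \( 1 \). An \emph{inversion} of a word is an
edge whose larger end occurs before its smaller end, and
\( \wt_\mm(\sigma) \) is the number of inversions of the concatenated
word \( \tau_1\cdots\tau_j \).

The symmetric functions \( \rho_\ell \) are determined by
\( [k]_qh_k=\sum_{\ell=1}^kh_{k-\ell}\rho_\ell \) for \( k\ge1 \). Let
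\( \bar\rho_\ell=\omega(\rho_\ell) \), where \( \omega \) is the
involution exchanging \( h_k \) and \( e_k \). Then
\( \sum_{\ell\ge1}\bar\rho_\ell z^\ell \) is the quotient of
\( \sum_k[k]_qe_kz^k \) by \( \sum_ke_kz^k=\prod_c(1+x_cz) \). Hence
\begin{equation}\label{eq:rho}
  \bar\rho_\ell=\sum_{c\ge1}(-1)^{\ell-c}[c]_q\,e_ch_{\ell-c}
  \qquad\text{and}\qquad
  1+(q-1)\sum_{\ell\ge1}\bar\rho_\ell z^\ell=\prod_{c=1}^N\frac{1+qx_cz}{1+x_cz}.
\end{equation}
Grouped by the length of the first cycle, the definition of the
\( g \)-functions reads
\begin{equation}\label{eq:g}
  g_{\mm,n-k}=\sum_{\ell=k}^n(-1)^{\ell-k}h_{\ell-k}A_\ell,
  \qquad\text{where}\quad
  A_\ell:=\sum_{\substack{\sigma=\tau_1\cdots\tau_j\in\mathfrak{S}_{n,\mm}\\ |\tau_1|=\ell}}
  q^{\wt_\mm(\sigma)}\bar\rho_{|\tau_2|}\cdots\bar\rho_{|\tau_j|}.
\end{equation}

\subsection{Hikita's model}

A finite set \( D \) of positive integers splits uniquely into runs,
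\[
  D=\bigcup_{i=0}^l\{d_i,d_i+1,\dots,c_i-1\},\qquad
  1=d_0\le c_0<d_1<c_1<\dots<d_l<c_l,
\]
where run \( 0 \) may be empty. We call \( c_0,\dots,c_l \) the
\emph{allowed} columns for \( D \). They are the integers \( c\notin D \)
such that \( c=1 \) or \( c-1\in D \). The \emph{transition probability}
of \( c=c_k \) is
\begin{equation}\label{eq:psi}
  \psi(c\mid D):=\prod_{i=1}^k\frac{[c-d_i]_q}{[c-c_{i-1}]_q}
  \prod_{i=k+1}^l q^{c_i-d_i}\frac{[d_i-c]_q}{[c_i-c]_q}.
\end{equation}
This is \( \psi_k^{(r)} \) of \cite[Section~2.4]{HHKKO}, where it is
written in terms of \( a_i=d_i-c_{i-1} \) and \( b_i=c_i-d_i \).

Given \( \mm\in\HH_n \), grow a tableau from the empty one as follows.
For \( i=n,n-1,\dots,1 \), let \( D_i \) be the set of columns that
currently contain an entry greater than \( n-\mm(i) \). Choose an allowed
column \( \kappa(i) \) for \( D_i \), and put \( n+1-i \) at its bottom.
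The tableau stays standard: if \( \kappa(i)>1 \), then column
\( \kappa(i)-1 \) had an entry exceeding all those of column
\( \kappa(i) \), so it was strictly longer. For the resulting tableau
\( T \), set
\[
  p_\mm(T;q):=\prod_{i=1}^n\psi(\kappa(i)\mid D_i),
\]
and set \( p_\mm(T;q)=0 \) if \( T \) cannot be grown in this way.

The entry \( n+1-j \) exceeds \( n-\mm(i) \) exactly when
\( j\le\mm(i) \), so \( D_i=\{\kappa(j):i\to j\} \). Therefore
\( T\mapsto\kappa \) is a bijection from the tableaux that can be grown
to the \emph{admissible} colorings: the proper colorings in which every
vertex of color \( c>1 \) has an out-neighbor of color \( c-1 \). The
entry \( n \) lies in column \( \kappa(1) \).

\section{Cycle expansion by partial fractions}
\label{sec:cycle}

In this section we prove Theorem~\ref{thm:cycle}. Fix \( \mm\in\HH_n \).
We expand the symmetrization of \( \prod_{i\to j}\zeta(z_i,z_j) \) in
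\( z_2,\dots,z_n \) into partial fractions in \( z_1 \), and then expand
the coefficients in the same way. The following functions appear.

\begin{defn}\label{def:Phi}
  A \emph{path} is a set \( B=\{v_1,\dots,v_k\} \) of vertices with
  \( 1=v_1\to v_2\to\dots\to v_k \). The edges \( v_r\to v_{r+1} \) are
  its \emph{steps}. Let \( 1\le k\le n \), let \( Z \) be a set of
  \( n-k \) indeterminates, and let \( u \) be a further indeterminate. A
  \emph{configuration} on \( Z \) consists of a path \( B \) with \( k \)
  vertices and labels \( y_1,\dots,y_n \), where \( y_{v_r}=q^{k-r}u \)
  and the vertices outside \( B \) are labeled bijectively by \( Z \).
  Its \emph{weight} is the product of \( \zeta(y_i,y_j) \) over all edges
  \( i\to j \) that are not steps. Let \( \Phi(u;Z) \) be the sum of the
  weights of all configurations on \( Z \).
\end{defn}

The weights are well defined, since an edge \( v_{r-d}\to v_r \) with
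\( d\ge2 \) contributes
\begin{equation}\label{eq:zeta}
  \zeta(q^d,1)=\frac{[d]_q}{[d-1]_q}.
\end{equation}

\begin{lem}\label{lem:partial}
  We have
  \[
    \Phi(u;Z)=\Phi(0;Z)+\sum_{z\in Z}\theta(u,z)\,\Phi(z;Z\setminus\{z\}).
  \]
\end{lem}

\begin{proof}
  As a rational function of \( u \), each weight is regular at \( 0 \)
  and at \( \infty \). Since \( v_1=1 \) has no in-neighbor, its poles
  lie among the points \( q^{k-r}u=z \) with \( z\in Z \) and
  \( 1\le r\le k+1 \). Fix \( z \) and \( r \), put \( \xi=q^{k-r}u \),
  and let \( v \) denote the vertex labeled \( z \). The only factors of
  a weight that can have a zero or a pole at \( \xi=z \) are the
  following:
  \begin{enumerate}
  \item \( \zeta(q\xi,z) \), with a simple pole, present if
    \( v_{r-1}\to v \);
  \item \( \zeta(z,\xi/q) \), with a simple pole, present if
    \( v\to v_{r+1} \);
  \item \( \zeta(\xi,z) \) or \( \zeta(z,\xi) \), with a simple zero,
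    present if \( v \) is adjacent to \( v_r \).
  \end{enumerate}
  Here a condition that mentions \( v_s \) with \( s\notin[k] \) is
  false.

  \textbf{Case 1:} \( r\le k \). By \eqref{eq:clique}, factor (3) is
  present whenever (1) or (2) is. So a weight has a pole only if
  \( v_{r-1}\to v\to v_{r+1} \), and the pole is then simple. Pair up
  these configurations by exchanging the roles of \( v \) and \( v_r \):
  the vertex \( v \) joins the path, and \( v_r \) leaves it and gets the
  label \( z \). In both members of a pair, two of the four edges
  \[
    v_{r-1}\to v\to v_{r+1},\qquad v_{r-1}\to v_r\to v_{r+1}
  \]
  are steps, and the other two contribute
  \( \zeta(q\xi,z)\zeta(z,\xi/q) \). The edge between \( v \) and
  \( v_r \) contributes \( \zeta(\xi,z) \) to one member and
  \( \zeta(z,\xi) \) to the other. All remaining factors are regular at
  \( \xi=z \) and agree there, because the two labelings do. Since
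  \[
    \frac{\zeta(\xi,z)}{\zeta(z,\xi)}=-\frac{z-q\xi}{\xi-qz}
  \]
  equals \( -1 \) at \( \xi=z \), the two residues cancel. Thus
  \( \Phi(u;Z) \) is regular at this point.

  \textbf{Case 2:} \( r=k+1 \), so the point is \( u=qz \). Only factor
  (1) can occur. A configuration with \( v_k\to v \) has weight
  \( (1+\theta(u,z))W(u) \), where \( W \) is regular at \( qz \).
  Appending \( v \) to the path is a bijection from these configurations
  to the configurations on \( Z\setminus\{z\} \). At \( u=qz \) the
  longer path carries the labels \( q^kz,\dots,qz,z \), so the values
  \( W(qz) \) add up to \( \Phi(z;Z\setminus\{z\}) \). Thus
  \( \Phi(u;Z)-\theta(u,z)\Phi(z;Z\setminus\{z\}) \) is regular at
  \( u=qz \).

  It follows that
  \( \Phi(u;Z)-\sum_{z}\theta(u,z)\Phi(z;Z\setminus\{z\}) \) has no pole,
  even at \( \infty \), and so does not depend on \( u \). Its value at
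  \( u=0 \) is \( \Phi(0;Z) \), since \( \theta(0,z)=0 \).
\end{proof}

\begin{exam}
  Let \( \mm=(3,4,4,4) \) and \( Z=\{z\} \). The path \( \{1,2,3\} \) has
  weight
  \[
    [2]_q\,\zeta(qu,z)\,\zeta(u,z)=[2]_q+[2]_q^2\,\theta(u,z).
  \]
  The paths \( \{1,2,4\} \) and \( \{1,3,4\} \) are paired in Case~1.
  Both weights have a pole at \( qu=z \), but their sum is
  \[
    \zeta(q^2u,z)\,\zeta(z,u)\bigl(\zeta(qu,z)+\zeta(z,qu)\bigr)=q+q^2.
  \]
  Hence \( \Phi(u;Z)=[2]_q^2+[2]_q^2\,\theta(u,z) \), in agreement with
  \( \Phi(z;\emptyset)=[2]_q^2 \).
\end{exam}

Next we identify the constant term. For \( 1\in B\subseteq[n] \), let
\( \deg_B(v) \) be the number of in-neighbors of \( v \) in \( B \), and
put
\[
  \gamma(B):=q^{|\{i\to j\,:\,i\notin B,\ j\in B\}|}
  \prod_{v\in B\setminus\{1\}}[\deg_B(v)]_q.
\]
By \eqref{eq:clique}, \( \gamma(B)=0 \) unless \( B \) is a path.

\begin{lem}\label{lem:gamma}
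  Let \( 1\in B\subseteq[n] \).
  \begin{enumerate}
  \item At \( u=0 \), a configuration with path \( B \) has weight
    \( \gamma(B)\prod_{i\to j,\ i,j\notin B}\zeta(y_i,y_j) \).
  \item Let \( \sigma'\in\mathfrak{S}_{n-|B|,\mm\setminus B} \). The sum
    of \( q^{\wt_\mm(\sigma)} \) over the
    \( \sigma\in\mathfrak{S}_{n,\mm} \) whose first cycle has support
    \( B \) and which induce \( \sigma' \) on the other vertices is
    \( \gamma(B)\,q^{\wt_{\mm\setminus B}(\sigma')} \).
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) An edge entering \( B \) contributes \( \zeta(z,0)=q \), and an
  edge leaving \( B \) contributes \( \zeta(0,z)=1 \). For \( r\ge2 \),
  the in-neighbors of \( v_r \) in \( B \) are
  \( v_{r-1},\dots,v_{r-d} \) with \( d=\deg_B(v_r) \). By
  \eqref{eq:zeta}, their factors telescope to \( [d]_q \).

  (2) The possible first cycles are the orderings of \( B \) that start
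  with \( 1 \) and in which a letter following \( i \) is at most
  \( \mm(i) \). If \( v=\max B>1 \), each of them arises uniquely from
  such an ordering of \( B\setminus\{v\} \) by inserting \( v \) directly
  after one of its in-neighbors. These insertions create
  \( 0,1,\dots,\deg_B(v)-1 \) inversions. By induction, the first cycles
  have inversion generating function
  \( \prod_{v\in B\setminus\{1\}}[\deg_B(v)]_q \). The other inversions
  of \( \tau_1\cdots\tau_j \) are the edges entering \( B \) and those
  counted by \( \wt_{\mm\setminus B}(\sigma') \).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
  Let \( \Sym \) denote summation over all permutations of the
  indeterminates \( z_2,\dots,z_n \), with \( z_1 \) fixed.
  Definition~\ref{def:Phi} and repeated use of Lemma~\ref{lem:partial}
  give
  \[
    \Sym\prod_{i\to j}\zeta(z_i,z_j)=\Phi(z_1;\{z_2,\dots,z_n\})
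    =\sum_{I}\Phi(0;\{z_i:i\notin I\})\prod_{r=1}^{k-1}\theta(z_{i_r},z_{i_{r+1}}),
  \]
  where \( I=(i_1,\dots,i_k) \) runs over the sequences of distinct
  elements of \( [n] \) with \( k\ge1 \) and \( i_1=1 \). Expand
  \( \Phi(0;\cdot) \) by Lemma~\ref{lem:gamma}(1). For a fixed path
  \( B \) with \( k \) vertices, choosing \( I \) and the labels outside
  \( B \) amounts to choosing a permutation of \( z_2,\dots,z_n \).
  Therefore
  \[
    \Sym\prod_{i\to j}\zeta(z_i,z_j)
    =\Sym\sum_{B=\{1=v_1<\dots<v_k\}}\gamma(B)
    \prod_{r=1}^{k-1}\theta(z_{v_r},z_{v_{r+1}})
    \prod_{\substack{i\to j\\ i,j\notin B}}\zeta(z_i,z_j).
  \]

  Every denominator here has the form \( z_i-qz_j \), so we may put
  \( z_i=t^{\kappa(i)} \) for any \( \kappa:[n]\to[N] \). Multiply by
  \( \prod_iw_{\kappa(i)} \) and sum over all \( \kappa \) with
  \( \kappa(1)=c \). On each side, the \( (n-1)! \) terms of \( \Sym \)
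  then have equal sums. Dividing by \( (n-1)! \) and using \eqref{eq:R},
  we get
  \[
    Y_\mm(c)=\sum_{1\in B\subseteq[n]}\gamma(B)\,R_{|B|}(c)\,Y_{\mm\setminus B},
  \]
  where \( Y_{\mm\setminus B}:=\sum_dY_{\mm\setminus B}(d) \), to be read
  as \( 1 \) if \( B=[n] \). The theorem now follows from
  Lemma~\ref{lem:gamma}(2) by induction on \( n \).
\end{proof}

\section{The limit \texorpdfstring{\( t\to q \) for \( E \) and \( G \)}{t to q for E and G}}
\label{sec:EG}

This section proves the refined part of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:EG}
  For \( \mm\in\HH_n \) and \( 1\le k\le n \), we have
  \( E_{\mm,k}=G_{\mm,k} \). Consequently, \( E_\mm=G_\mm \).
\end{prop}

We first express the transition probabilities through \( \zeta \).

\begin{lem}\label{lem:psi}
  If \( c \) is an allowed column for \( D \), then
  \[
    \prod_{d\in D\setminus\{c-1\}}\zeta(q^c,q^d)=
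    \begin{cases}
      \psi(c\mid D)&\text{if \( c=1 \)},\\
      [c-1]_q\,\psi(c\mid D)&\text{if \( c>1 \)}.
    \end{cases}
  \]
\end{lem}

\begin{proof}
  Let \( c=c_k \). The factor \( \zeta(q^c,q^d) \) equals
  \( q[d-c]_q/[d-c+1]_q \) for \( d>c \), and \( [c-d]_q/[c-d-1]_q \) for
  \( d<c-1 \). So the product telescopes on each run of \( D \). A run
  \( i>k \) gives \( q^{c_i-d_i}[d_i-c]_q/[c_i-c]_q \), which settles the
  case \( c=1 \). If \( c>1 \), then a run \( i<k \) gives
  \( [c-d_i]_q/[c-c_i]_q \), and run \( k \) without \( c-1 \) gives
  \( [c-d_k]_q \). The total is \eqref{eq:psi} multiplied by
  \( [c-d_0]_q=[c-1]_q \).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:EG}]
  In Theorem~\ref{thm:cycle}, take
  \[
    w_1=e_1,\qquad
    w_c=\frac{\varepsilon_c}{\zeta(t,1)}
    \quad\text{with}\quad
    \varepsilon_c=\frac{[c]_q\,e_c}{[c-1]_q\,e_{c-1}}\qquad(2\le c\le N).
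  \]
  Both sides become rational functions of \( t \) over
  \( \QQ(q,x_1,\dots,x_N) \), and we evaluate them at \( t=q \). The
  function \( \zeta(t^c,t^d) \) is regular there unless \( d=c-1 \). For
  \( c\ge2 \), the weight \( w_c \) vanishes at \( t=q \), and
  \( w_c\,\zeta(t^c,t^{c-1})=\varepsilon_c \).

  Consider a proper coloring \( \kappa \) and a vertex \( i \) of color
  \( c \). The out-neighbors of \( i \) are pairwise adjacent, so their
  colors are distinct; let \( D_i \) be the set of these colors. The
  factor of \( i \) in \eqref{eq:Y} is
  \( w_c\prod_{d\in D_i}\zeta(t^c,t^d) \), which is regular at \( t=q \).
  Its value is \( 0 \) if \( c>1 \) and \( c-1\notin D_i \). Otherwise,
  by Lemma~\ref{lem:psi}, its value is
  \[
    \frac{[c]_q\,e_c}{e_{c-1}}\,\psi(c\mid D_i).
  \]
  So only the admissible colorings survive. If \( \kappa \) corresponds
  to \( T\in\SYT(\lambda) \), then the factors \( [c]_qe_c/e_{c-1} \)
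  along row \( j \) of \( T \) multiply to
  \( [\lambda_j]_q!\,e_{\lambda_j} \). Hence
  \begin{equation}\label{eq:Y=E}
    Y_\mm(k)\big|_{t=q}=[k]_q\,E_{\mm,k}.
  \end{equation}

  The coefficients \( w_c\,\theta(t^c,t^d) \) in \eqref{eq:R} are also
  regular at \( t=q \). Since \( \theta(q,q^d)=-1/[d]_q \), the
  recurrence becomes
  \[
    R_{\ell+1}(1)=-e_1\sum_{d=1}^N\frac{R_\ell(d)}{[d]_q},\qquad
    R_{\ell+1}(c)=\varepsilon_cR_\ell(c-1)\quad(c\ge2),
  \]
  with \( R_1(1)=e_1 \) and \( R_1(c)=0 \) for \( c\ge2 \). By
  \eqref{eq:eh} and induction on \( \ell \), its solution is
  \[
    R_\ell(c)=(-1)^{\ell-c}[c]_q\,e_ch_{\ell-c}.
  \]
  Thus \( R_\ell=\bar\rho_\ell \) by \eqref{eq:rho}. Now
  Theorem~\ref{thm:cycle}, \eqref{eq:Y=E}, and \eqref{eq:g} give
  \[
    [k]_q\,E_{\mm,k}=\sum_{\ell=1}^n(-1)^{\ell-k}[k]_q\,e_kh_{\ell-k}A_\ell
    =[k]_q\,e_k\,g_{\mm,n-k}.\qedhere
  \]
\end{proof}

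\section{The limit \texorpdfstring{\( t\to\infty \) for \( G \) and \( S \)}{t to infinity for G and S}}
\label{sec:GS}

The remaining part of Theorem~\ref{thm:main} is the following.

\begin{prop}\label{prop:GS}
  For \( \mm\in\HH_n \), we have \( G_\mm=S_\mm \).
\end{prop}

We obtain both sides by applying \( \pi \) to the polynomial
\[
  F_\mm:=\sum_{\substack{\kappa:[n]\to[N]\text{ proper}\\ \kappa(1)=1}}
  q^{\inv_\mm(\kappa)}x_\kappa.
\]

\begin{lem}\label{lem:F}
  We have \( F_\mm=\sum_{\ell=1}^n(-1)^{\ell-1}x_1^\ell A_\ell \).
\end{lem}

\begin{proof}
  In Theorem~\ref{thm:cycle}, take \( w_c=x_c \) and let
  \( t\to\infty \). The limit of \( \zeta(t^c,t^d) \) is \( q \), \( 0 \),
  or \( 1 \) according as \( c>d \), \( c=d \), or \( c<d \). So
  \( Y_\mm(1) \) becomes \( F_\mm \), and \eqref{eq:R} becomes
  \[
    R_1(c)=x_c,\qquad
    R_{\ell+1}(c)=x_c\Bigl((q-1)\sum_{d<c}R_\ell(d)-R_\ell(c)\Bigr).
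  \]
  In particular, \( R_\ell(1)=(-1)^{\ell-1}x_1^\ell \). For the series
  \( Q_c=1+(q-1)\sum_{d\le c}\sum_{\ell\ge1}R_\ell(d)z^\ell \), the
  recurrence says that \( Q_c-Q_{c-1}=x_cz(qQ_{c-1}-Q_c) \). As
  \( Q_0=1 \), we get \( Q_N=\prod_c(1+qx_cz)/(1+x_cz) \). Hence
  \( R_\ell=\bar\rho_\ell \) by \eqref{eq:rho}, and
  Theorem~\ref{thm:cycle} with \( c=1 \) is the claimed formula.
\end{proof}

\begin{lem}\label{lem:involution}
  We have \( \pi(F_\mm)=S_\mm \).
\end{lem}

\begin{proof}
  Let \( \kappa \) be a proper coloring with \( \kappa(1)=1 \), and put
  \[
    H_c(j)=|\{i\le j:\kappa(i)=c\}|-|\{i\le j:\kappa(i)=c+1\}|.
  \]
  Call a vertex \( v \) of color \( c+1\ge2 \) \emph{bad} if
  \( H_c(\mm(v))<0 \). Let \( T \) be the array whose row \( c \) lists
  the vertices of color \( c \) in increasing order. Its rows are chains
  for \( <_\mm \), and \( T(1,1)=1 \). If \( v=T(c+1,j) \), then exactly
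  \( j \) vertices of color \( c+1 \) are at most \( \mm(v) \). So
  \( v \) is not bad if and only if \( T(c,j) \) exists and
  \( T(c,j)\not>_\mm v \). Thus the colorings without bad vertices
  correspond to the tableaux in \( \bigcup_\lambda\PT'_\mm(\lambda) \),
  with the same \( \inv_\mm \), and they contribute \( S_\mm \) to
  \( \pi(F_\mm) \).

  We cancel the other colorings. Let \( v \) be the smallest bad vertex,
  and let \( c+1 \) be its color. List the vertices of colors \( c \) and
  \( c+1 \) in increasing order. They span no triangle, so by
  \eqref{eq:clique} only consecutive ones can be adjacent. The connected
  components of the graph they induce are therefore segments of the list
  with alternating colors, which we call \emph{blocks}. Note that for a
  listed vertex \( i \), every vertex of a later block exceeds
  \( \mm(i) \).

  Let \( j \) be the last vertex of the block of \( v \). We claim that
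  \( H_c(j)=-1 \). The vertices of this block that exceed \( \mm(v) \),
  if any, start two places after \( v \), hence with color \( c+1 \). So
  \( H_c(j)\le H_c(\mm(v))\le-1 \). Next let \( j' \) be the last vertex
  of the preceding block, or \( 0 \) if there is none. If
  \( H_c(j')<0 \), then the last vertex \( v'\le j' \) of color \( c+1 \)
  satisfies \( H_c(\mm(v'))\le H_c(j')<0 \), contrary to the choice of
  \( v \). Hence \( H_c(j)\ge H_c(j')-1\ge-1 \), proving the claim.

  Define a proper coloring \( \kappa' \) by exchanging the colors \( c \)
  and \( c+1 \) in every block of odd size after \( j \). Exactly half of
  the edges within such a block count toward \( \inv_\mm \), both before
  and after the exchange, and no other edge changes status. So
  \( \inv_\mm(\kappa')=\inv_\mm(\kappa) \). The exchange swaps the
  numbers of vertices of the two colors after \( j \). As
  \( H_c(j)=-1 \), it turns the exponents \( (\alpha_c,\alpha_{c+1}) \)
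  of \( x_\kappa \) into \( (\alpha_{c+1}-1,\alpha_c+1) \). By
  \eqref{eq:straighten}, \( \pi(x_{\kappa'})=-\pi(x_\kappa) \).

  Finally, \( \kappa' \) agrees with \( \kappa \) on
  \( \{1,\dots,\mm(v)\} \). So \( \kappa'(1)=1 \), the smallest bad
  vertex of \( \kappa' \) is again \( v \), and the blocks are the same.
  Thus \( \kappa\mapsto\kappa' \) is an involution that negates each
  contribution, and the colorings with a bad vertex contribute \( 0 \) in
  total.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:GS}]
  Each \( A_\ell \) is symmetric and \( \pi(x_1^\ell)=h_\ell \). By
  Lemmas~\ref{lem:F} and~\ref{lem:involution}, followed by \eqref{eq:eh}
  and \eqref{eq:g},
  \[
    S_\mm=\sum_{\ell=1}^n(-1)^{\ell-1}h_\ell A_\ell
    =\sum_{k=1}^ne_k\sum_{\ell=k}^n(-1)^{\ell-k}h_{\ell-k}A_\ell=G_\mm.\qedhere
  \]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

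\begin{remark}\label{rem:X}
  The same computations prove Theorem~\ref{thm:X}. We found
  \( R_\ell=\bar\rho_\ell \) in both limits, so by
  Theorem~\ref{thm:cycle} the sum \( \sum_cY_\mm(c) \) has the same value
  \( \sum_\ell\bar\rho_\ell A_\ell \) in both. This value is \( X_\mm \)
  in the second limit, and \( \sum_k[k]_qE_{\mm,k}=\sum_k[k]_qG_{\mm,k} \)
  in the first. These are the formulas of Hikita and of Abreu and Nigro.
  In particular, \( X_\mm \) is symmetric, so \( X_\mm=\pi(X_\mm) \). The
  proof of Lemma~\ref{lem:involution}, with the condition
  \( \kappa(1)=1 \) dropped, then gives the Schur expansion.
\end{remark}

\end{document}
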